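# Sharp determinants and spectra of transfer operators in higher dimensions, without kneading operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baillif and Baladi used kneading determinants to identify the zeroes and poles of the Ruelle–Lefschetz determinant of a system of local diffeomorphisms of $\mathbb R^n$ with inverse eigenvalues of transfer operators on forms. We obtain their conclusion, in a disc at least as large, from two estimates on a mollified trace and Cauchy's inequality. We use only part of their axioms, but add one hypothesis, a quantitative form of transversality. It is automatic for contracting or uniformly hyperbolic branches. We do not prove the theorem for all the non-hyperbolic systems that the axioms allow.

## 1. Introduction

The Ruelle zeta function of a map $f$ and a weight $g$ is the power series
$$
\zeta_{f,g}(z)=\exp\sum_{m\ge1}\frac{z^m}{m}\sum_{f^m x=x}\ \prod_{j=0}^{m-1}g(f^jx).
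$$
For smooth expanding maps, Ruelle [Ru] continued it meromorphically and described its zeroes and poles by the spectra of transfer operators on differential forms. Another route starts from the kneading theory of Milnor and Thurston [MT]. Baladi and Ruelle [BaRu] developed it in dimension one, replacing $f$ by a family of local maps $\psi_\omega$ with weights $g_\omega$, and $1/\zeta_{f,g}$ by a "sharp determinant" $\operatorname{Det}^\#(\mathrm{Id}-z\mathcal M)$.

In dimension $n\ge2$, Baillif [Bai], following Kitaev, wrote the sharp determinant as an alternating product of kneading determinants. Baillif and Baladi [BB, Theorem 13] then gave the spectral interpretation under three axioms. For $C^r$ data whose transfer operators $\mathcal M_k$ on $k$-forms have essential spectral radii below $\widetilde R<1$, their statement concerns the disc $|z|<\widetilde R^{-1/n}$. Their proof uses singular integrals, regularised kneading operators and two successive perturbations of a chain homotopy. We prove the following without these tools.

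**Main Theorem.** *Assume Axioms 1, 2, 3 and hypothesis* (H) *of Section 3. Then $\operatorname{Det}^\#(\mathrm{Id}-z\mathcal M)$ is meromorphic in the disc $|z|<\widetilde R^{-r/(n+r)}$, which contains the disc $|z|<\widetilde R^{-1/n}$. Its order at $z\neq0$ is*
$$
\sum_{k=0}^n(-1)^k\,\bigl(\text{algebraic multiplicity of } 1/z \text{ as an eigenvalue of }\mathcal M_k\bigr).
$$

**What is not proved**

Hypothesis (H) is not among the assumptions of [BB], so our theorem falls short of the full generality stated there. Transversality says that the linearised equation for a periodic orbit is invertible. Hypothesis (H) asks that the inverse grow subexponentially with the period, for almost periodic orbits as well. It holds in the expanding setting to which [BB] applies the theorem, and in the Anosov setting which motivates its axiomatic form. It can fail when an orbit alternates long expanding and contracting stretches.

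We need (H) only to control derivatives of the weights. The corresponding point of [BB] is the proof of Lemma 6, where the estimate near the diagonal is written out for undifferentiated weights only. We have not been able to derive the differentiated estimate from the axioms alone.

**The method and its sources**

Mollified traces and the alternating sum over forms go back to Atiyah and Bott [AB]. The closest earlier argument is Liverani's [Li], for Anosov maps. From it we take the mollifier with vanishing moments, the change of variables near periodic points, and the choice of a scale exponentially small in the period. See [LT] for another short argument, [BT] for sharper results on hyperbolic diffeomorphisms, and [NS] for a recent use of mollified traces.

Three things shorten Liverani's scheme here.

- We take the alternating sum before estimating anything. The Jacobian of the change of variables then cancels, and no distortion bound is needed.
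- We write the mollifier as an integral of uniformly bounded operators of bounded rank. It then costs $\epsilon^{-n}$, whatever the regularity of the space.
- We remove the discrete spectrum with an annihilating polynomial. No rate of convergence of the mollifier on eigenvectors is needed, hence no scale of Banach spaces.

**Contents of the paper**

Section 2 fixes notation. Section 3 states the hypotheses and proves the Main Theorem. Section 4 verifies (H) for hyperbolic branches and discusses what lies beyond it. No result of [BB] or [Bai] is used.

## 2. Preliminaries – mollified sharp traces

**Branches, weights and words**

Fix integers $n\ge2$, $r\ge1$ and a finite set $\Omega$. For $\omega\in\Omega$, let $\psi_\omega$ be a $C^r$ diffeomorphism from a bounded open set $U_\omega\subset\mathbb R^n$ onto its image, and let $g_\omega:\mathbb R^n\to\mathbb C$ be $C^r$ with support in $U_\omega$. Let $K=\{|x|\le T\}$ contain every $U_\omega$ and $\psi_\omega(U_\omega)$. The compact set
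$$
K_0=\bigcup_\omega\bigl(\operatorname{supp}g_\omega\cup\psi_\omega(\operatorname{supp}g_\omega)\bigr)
$$
lies in the interior of $K$.

For a word $w=(\omega_1,\dots,\omega_m)$ and a point $x$, put $x_0=x$, $x_i=\psi_{\omega_i}(x_{i-1})$ and
$$
\psi_w(x)=x_m,\qquad g_w(x)=\prod_{i=1}^m g_{\omega_i}(x_{i-1}).
$$
Let $U_w$ be the open set where these are defined. Let $K_w\subset U_w$ be the compact set where $x_{i-1}\in\operatorname{supp}g_{\omega_i}$ for all $i$. Extended by zero, $g_w$ is $C^r$ and supported in $K_w$. As in [BB], we assume *transversality*: $\mathrm{Id}-D\psi_w(x)$ is invertible whenever $\psi_w(x)=x$.

A sequence is *subexponential* if it is $O(e^{\eta m})$ for every $\eta>0$. We write $C$ for a constant and $\Gamma_m$ for a subexponential sequence. Both may change from line to line, and neither depends on the parameters $w,\epsilon,\xi$ below.

**Transfer operators – Sharp traces**

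The transfer operator on $k$-forms is $\mathcal M_k\phi=\sum_\omega g_\omega\,\psi_\omega^*\phi$, so that $\mathcal M_k^m\phi=\sum_{w\in\Omega^m}g_w\,\psi_w^*\phi$. The sharp traces and the sharp determinant are
$$
t_m(0)=\sum_{w\in\Omega^m}\ \sum_{\psi_w(x)=x}g_w(x)\operatorname{sgn}\det(\mathrm{Id}-D\psi_w(x)),
$$
$$
\operatorname{Det}^\#(\mathrm{Id}-z\mathcal M)=\exp\Bigl(-\sum_{m\ge1}\frac{z^m}{m}\,t_m(0)\Bigr).
$$

For $I\subset\{1,\dots,n\}$, let $\Delta_I(A)$ be the corresponding principal minor of a matrix $A$, with $\Delta_\emptyset=1$. The coefficient of $dx_I$ in $\psi^*dx_I$ is $\Delta_I(D\psi)$, and
$$
\sum_I(-1)^{|I|}\Delta_I(A)=\det(\mathrm{Id}-A).\tag{2.1}
$$

Fix a $C^\infty$ function $\delta$, compactly supported in the open unit ball, with integral $1$ and vanishing moments of orders $1,\dots,r-1$. Put $\delta_\epsilon(u)=\epsilon^{-n}\delta(u/\epsilon)$. By Fourier inversion,
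$$
\delta_\epsilon(u)=\int c_\epsilon(\xi)e^{i\xi\cdot u}\,d\xi,\qquad \int|c_\epsilon(\xi)|\,d\xi=C\epsilon^{-n}.\tag{2.2}
$$
For $\epsilon>0$, the *mollified sharp trace* is
$$
t_m(\epsilon)=\sum_{w\in\Omega^m}\int g_w(x)\,\det(\mathrm{Id}-D\psi_w(x))\,\delta_\epsilon(\psi_w(x)-x)\,dx.\tag{2.3}
$$

## 3. Spectral meaning of the zeroes and poles

**The Axioms**

The axioms of [BB] concern spaces built on $L^t$ for all $1<t<\infty$, and the conclusion concerns $t=2$. We recall only the parts that we use. In particular we need no other value of $t$, and none of the bounds uniform in $t$.

**Axiom 1.** For $0\le k\le n$ there is a space $\mathcal B_k$ of distributions on $\mathbb R^n$ with the following properties, where $\mathcal A_k$ is the space of $k$-forms with coefficients in $\mathcal B_k$.

1. $\mathcal B_k=\mathcal J_k(L^2)$, where $\mathcal J_k$ and $\mathcal J_k^{-1}$ are pseudodifferential convolution operators of order at most $r$.
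2. The map $\varphi\mapsto g\cdot(\varphi\circ\psi)$ is bounded on each $\mathcal B_k$, for every $C^r$ local diffeomorphism $\psi$ and every $C^r$ function $g$ supported in $K$ and in the domain of $\psi$.
3. The exterior derivative is bounded from $\mathcal A_k$ to $\mathcal A_{k+1}$.

Let $a_k$ be the symbol of $\mathcal J_k^{-1}$, so that $|a_k(\xi)|^{\pm1}\le C(1+|\xi|)^r$. Then $\mathcal B_k$ is a Hilbert space with norm $\|a_k\hat\varphi\|_{L^2}$, in which test functions are dense. We give $\mathcal A_k$ the Hilbert direct sum norm.

**Axiom 2.** Each $\mathcal M_k$ is bounded on $\mathcal A_k$, with essential spectral radius strictly smaller than some $\widetilde R<1$.

Let $\Pi_k$ be the spectral projector of $\mathcal M_k$ for $\{|\lambda|\ge\widetilde R\}$. It has finite rank, and
$$
\|\mathcal M_k^m(\mathrm{Id}-\Pi_k)\|\le C\widetilde R^m.\tag{3.1}
$$

**Axiom 3.** There is $\mathcal E>0$ such that each $\psi_w-\mathrm{Id}$ is injective on $V_w=\{x\in U_w:|\psi_w(x)-x|<\mathcal E\}$, and for each $I$
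$$
\sum_{w\in\Omega^m}\ \sup_{x\in V_w}\frac{|g_w(x)|\,|\Delta_I(D\psi_w(x))|}{|\det(\mathrm{Id}-D\psi_w(x))|}\le\Gamma_m .
$$

(The text of [BB] has a stray index in the definition of $V_w$ and evaluates the weight at $\psi_w(x)$. We read both as misprints, since $g_w(x)$ is the weight in the kernel to which the axiom is applied.)

Axiom 3 remains true when $\mathcal E$ is decreased. Our additional hypothesis is the following.

**Hypothesis (H).** For some $\mathcal E$ as in Axiom 3, there is a subexponential sequence $\Lambda_m\ge1$ such that
$$
\max_{0\le i\le m}|v_i|\le\Lambda_m\max_{1\le i\le m}\bigl|v_i-D\psi_{\omega_i}(x_{i-1})v_{i-1}\bigr|
$$
for all $w\in\Omega^m$, all $x\in K_w\cap V_w$, and all $v_0,\dots,v_m\in\mathbb R^n$ with $v_m=v_0$.

For a single $w$ and $x$, such an inequality holds with some constant exactly when $\mathrm{Id}-D\psi_w(x)$ is invertible.

The first lemma serves only to compare our disc with that of [BB]. Outside it, we use neither Axiom 1(3) nor Axiom 1(2) for $\psi\ne\mathrm{Id}$.

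**Lemma 1 (The two radii).** *Axiom 1 forces $r\ge2$. Hence $r/(n+r)\ge1/n$.*

*Proof of Lemma 1.* Suppose $r=1$. Axiom 1(3) and Plancherel's theorem give $|\xi|\,|a_{k+1}|\le C|a_k|$, so $|\xi|^n|a_n|\le C(1+|\xi|)$. Since $n\ge2$ and $|a_n|^{-1}\le C(1+|\xi|)$, the space $\mathcal B_n$ is the Sobolev space $H^{-1}$.

Let $h>0$ be continuous and nowhere differentiable on $\mathbb R$. Define $\psi$ by $\psi^{-1}(y)=(\int_0^{y_1}h,\,y_2,\dots,y_n)$, and take $g=1$ near $0$. The transpose of $\varphi\mapsto g\cdot(\varphi\circ\psi)$ sends a test function equal to $1$ near $0$ to a function equal to $h(y_1)$ near $0$. This is not in $H^1$, contradicting Axiom 1(2).

The last claim is equivalent to $(r-1)(n-1)\ge1$. ∎

**The periodic orbit side**

Axiom 3 concerns orbits that almost close up. Erasing loops turns it into a bound for all orbits.

**Lemma 2 (Total weight).** *The sequence $Z_m=\sum_{w\in\Omega^m}\sup|g_w|$ is subexponential.*

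*Proof of Lemma 2.* By (2.1) and Axiom 3, $Y_m=\sum_{w\in\Omega^m}\sup_{V_w}|g_w|$ is subexponential. Put $Y_0=Z_0=1$, and partition $K$ into $N$ cells of diameter less than $\mathcal E$.

Suppose $g_w(x)\ne0$, and let $j$ be the last time at which $x_j$ lies in the cell of $x_0$. The prefix $w'$ of length $j$ is empty or satisfies $x_0\in V_{w'}$. If $j<m$, skip one letter and repeat from $x_{j+1}$. No cell is used twice. So $w$ is cut into at most $N$ possibly empty words $w'$, separated by single letters, and the orbit enters each nonempty $w'$ at a point of $V_{w'}$.

There are at most $N(m+1)^N$ ways to place the cuts. Summing over $w$ for each of them gives
$$
Z_m\le N(m+1)^N\Bigl(\max(1,Z_1)\,\max_{j\le m}Y_j\Bigr)^N.\qquad∎
$$

**Lemma 3 (Error of mollification).** *For $0<\epsilon\le\mathcal E$ we have $|t_m(\epsilon)-t_m(0)|\le\Gamma_m\,\epsilon^r$.*

*Proof of Lemma 3.* Fix $w\in\Omega^m$ and put $\Phi=\psi_w-\mathrm{Id}$. For $|u|<\mathcal E$, define
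$$
G_w(u)=g_w(x)\operatorname{sgn}\det(\mathrm{Id}-D\psi_w(x))\quad\text{if } u=\Phi(x),\ x\in K_w,
$$
and $G_w(u)=0$ if $u\notin\Phi(K_w)$. The map $\Phi$ is injective on $V_w$, and by (H) it is a local diffeomorphism at each point of $K_w\cap V_w$. So $G_w=\pm g_w\circ\Phi^{-1}$ near each point of $\Phi(K_w\cap V_w)$. Near all other points $G_w$ vanishes, because $\Phi(K_w)$ is compact. Hence $G_w$ is $C^r$.

The change of variables $u=\Phi(x)$ absorbs the determinant in (2.3):
$$
t_m(\epsilon)=\sum_w\int G_w(u)\,\delta_\epsilon(u)\,du,\qquad t_m(0)=\sum_wG_w(0).
$$
By Taylor's formula and the moment conditions, it suffices to prove
$$
\sum_{w\in\Omega^m}\sup|D^rG_w|\le\Gamma_m.\tag{3.2}
$$

Near a point of $\Phi(K_w\cap V_w)$, the orbit $X(u)=(x_0,\dots,x_{m-1})$ of $\Phi^{-1}(u)$ solves $F(X(u))=(0,\dots,0,u)$, where
$$
F(y_0,\dots,y_{m-1})=\bigl(\psi_{\omega_i}(y_{i-1})-y_i\bigr)_{1\le i\le m},\qquad y_m:=y_0 .
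$$
Give $(\mathbb R^n)^m$ the norm $\max_i|y_i|$. At the point considered, the derivatives of $F$ of orders $1$ to $r$ are bounded independently of $m$ and $w$, and (H) says that $\|DF^{-1}\|\le\Lambda_m$. Thus $\|DX\|\le\Lambda_m$. For $2\le j\le r$, differentiating the equation $j$ times expresses $DF\cdot D^jX$ through a bounded number of terms $D^lF(D^{j_1}X,\dots,D^{j_l}X)$, with $l\ge2$ and $j_1+\dots+j_l=j$. By induction,
$$
\|D^jX\|\le C\Lambda_m^{2j-1},\qquad 1\le j\le r.
$$

Now apply $r$ partial derivatives to $\prod_ig_{\omega_i}(x_{i-1}(u))$. Leibniz's rule gives $m^r$ terms. In each term at most $r$ factors are differentiated, and their product is bounded by $C\Lambda_m^{2r}$. The other factors form at most $r+1$ blocks of consecutive letters, and a block $w'$ contributes at most $\sup|g_{w'}|$. The left side of (3.2) is therefore at most
$$
C\,m^r\Lambda_m^{2r}\,(\#\Omega)^r\Bigl(\max_{j\le m}Z_j\Bigr)^{r+1},
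$$
which is subexponential by Lemma 2. ∎

**The operator side**

Fix a $C^\infty$ function $\chi$, supported in $K$ and equal to $1$ on $K_0$. Multiplication by $\chi$ is bounded on each $\mathcal B_k$ by Axiom 1(2). Let
$$
P_\epsilon\varphi=\chi\cdot\bigl(\delta_\epsilon*(\chi\varphi)\bigr)
$$
act on each coefficient of a form.

**Lemma 4 (The mollifier).** *On each $\mathcal A_k$, the operator $P_\epsilon$ has trace norm at most $C\epsilon^{-n}$, and converges strongly to multiplication by $\chi^2$ as $\epsilon\to0$. Moreover, for $m\ge1$,*
$$
t_m(\epsilon)=\sum_{k=0}^n(-1)^k\operatorname{tr}(\mathcal M_k^mP_\epsilon).\tag{3.3}
$$

*Proof of Lemma 4.* Strong convergence follows from dominated convergence on the Fourier side.

Put $e_\xi(x)=e^{i\xi\cdot x}$, and let
$$
E_\xi\varphi=\Bigl(\int\varphi\,\chi e_{-\xi}\Bigr)\chi e_\xi
$$
act on each coefficient. This operator has rank $\binom nk$ on $\mathcal A_k$. Since $K-K=2K$,
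$$
E_\xi\varphi=\chi\cdot\bigl((1_{2K}\,e_\xi)*(\chi\varphi)\bigr).
$$
Convolution with $f\in L^1$ has norm at most $\|f\|_{L^1}$ on $\mathcal B_k$. So $\xi\mapsto E_\xi$ is bounded and continuous in operator norm, and also in trace norm because the rank is bounded. By (2.2), $P_\epsilon=\int c_\epsilon(\xi)E_\xi\,d\xi$, which gives the bound $C\epsilon^{-n}$.

For $x\in K_w$ we have $\chi(x)=\chi(\psi_w(x))=1$. Hence
$$
\operatorname{tr}(\mathcal M_k^mE_\xi)=\sum_{w\in\Omega^m}\sum_{|I|=k}\int g_w(x)\,\Delta_I(D\psi_w(x))\,e^{i\xi\cdot(\psi_w(x)-x)}\,dx .
$$
Integrating against $c_\epsilon(\xi)$ and using (2.1) gives (3.3). ∎

**Main result**

**Theorem 5 (Trace formula).** *Assume Axioms 1, 2, 3 and* (H)*, and put $R=\widetilde R^{r/(n+r)}$. For every $\rho>R$,*
$$
t_m(0)=\sum_{k=0}^n(-1)^k\operatorname{tr}(\mathcal M_k^m\Pi_k)+O(\rho^m).
$$

*Proof of Theorem 5.* For $m\ge1$ and $0<\epsilon\le\mathcal E$, put
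$$
s_m(\epsilon)=t_m(\epsilon)-\sum_k(-1)^k\operatorname{tr}(\mathcal M_k^m\Pi_kP_\epsilon).
$$
By (3.1) and Lemma 4,
$$
|s_m(\epsilon)|\le C\epsilon^{-n}\widetilde R^m.\tag{3.4}
$$
The projectors $\Pi_k$ have finite rank and $\chi^2\mathcal M_k=\mathcal M_k$. So for fixed $m$, Lemmas 3 and 4 give
$$
\lim_{\epsilon\to0}s_m(\epsilon)=s_m:=t_m(0)-\sum_k(-1)^k\operatorname{tr}(\mathcal M_k^m\Pi_k).\tag{3.5}
$$
It is therefore enough to show that $|s_m(\epsilon)|\le C\rho^m$ uniformly in $\epsilon$.

Choose a nonzero polynomial $Q(\lambda)=\sum_{i=0}^Dq_i\lambda^i$ with $Q(\mathcal M_k)\Pi_k=0$ for all $k$. The finite-rank terms then cancel in
$$
b_m(\epsilon):=\sum_{i}q_i\,s_{m+i}(\epsilon)=\sum_iq_i\,t_{m+i}(\epsilon).
$$
Let $\epsilon_m=\mathcal E\widetilde R^{m/(n+r)}$, so that $\epsilon_m^r$ and $\epsilon_m^{-n}\widetilde R^m$ are constant multiples of $R^m$. If $\epsilon\ge\epsilon_m$, the first expression for $b_m$ and (3.4) give $|b_m(\epsilon)|\le CR^m$. If $\epsilon<\epsilon_m$, the second expression and Lemma 3 give $|b_m(\epsilon)-b_m(\epsilon_m)|\le\Gamma_mR^m$. Thus
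$$
|b_m(\epsilon)|\le\Gamma_mR^m\qquad\text{for all }0<\epsilon\le\mathcal E.\tag{3.6}
$$

By (3.4), $f_\epsilon(z)=\sum_{m\ge1}s_m(\epsilon)z^m$ is holomorphic for $|z|<1/\widetilde R$, and
$$
Q(1/z)f_\epsilon(z)=\sum_{m\ge1}b_m(\epsilon)z^m+\sum_{1\le m\le i\le D}q_i\,s_m(\epsilon)z^{m-i}.
$$
Decreasing $\rho>R$ slightly if necessary, assume that $Q$ has no root of modulus $\rho$. On the circle $|z|=1/\rho$, the first sum is bounded uniformly in $\epsilon$ by (3.6). So is the second, by (3.4) and (3.5). Hence $|f_\epsilon|\le C$ on this circle, and Cauchy's inequality gives $|s_m(\epsilon)|\le C\rho^m$. ∎

*Proof of the Main Theorem.* By the definition of $s_m$,
$$
\operatorname{Det}^\#(\mathrm{Id}-z\mathcal M)=\exp\Bigl(-\sum_{m\ge1}\frac{s_m}{m}z^m\Bigr)\prod_{k=0}^n\det(\mathrm{Id}-z\mathcal M_k\Pi_k)^{(-1)^k}.
$$
By Theorem 5, the exponential is holomorphic and nonzero for $|z|<1/R$. In that disc, the polynomial $\det(\mathrm{Id}-z\mathcal M_k\Pi_k)$ vanishes at $z$ to order the algebraic multiplicity of $1/z$ as an eigenvalue of $\mathcal M_k$. Finally, $R\le\widetilde R^{1/n}$ by Lemma 1. ∎

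## 4. Application to contracting and hyperbolic branches

Call the system *uniformly hyperbolic* if there are $\theta<1$ and a continuous field $p(x)$, $x\in K_0$, of projections of $\mathbb R^n$ such that, for $w\in\Omega^m$ and $x\in K_w$,
$$
D\psi_w(x)\,p(x)=p(\psi_w(x))\,D\psi_w(x),
$$
$$
\|D\psi_w(x)\,p(x)\|\le C\theta^m,\qquad\|(\mathrm{Id}-p(x))\,D\psi_w(x)^{-1}\|\le C\theta^m .
$$
The choice $p=\mathrm{Id}$ covers the inverse branches of an expanding map, as in [BB, Section 4]. For an Anosov diffeomorphism read in charts, $p$ is the projection onto the stable space along the unstable one.

**Lemma 6 (Checking (H)).** *A uniformly hyperbolic system satisfies the inequality in* (H)*, with $\Lambda_m$ constant, for all small enough $\mathcal E$.*

*Proof of Lemma 6.* This is the usual linear estimate behind shadowing. Let $h$ be the maximum on the right side of (H), and put $p_i=p(x_i)$. Solve the recursion for $v_i$ forwards from $v_0$ and backwards from $v_m=v_0$. Summing geometric series gives
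$$
|p_iv_i|\le C\theta^i|v_0|+Ch,\qquad|(\mathrm{Id}-p_i)v_i|\le C\theta^{m-i}|v_0|+Ch .
$$
So it suffices to show that $|v_0|\le Ch$. From $v_0=p_mv_m+(\mathrm{Id}-p_0)v_0+(p_0-p_m)v_0$ we get
$$
|v_0|\le\bigl(C\theta^m+\|p_0-p_m\|\bigr)|v_0|+Ch .
$$
Since $p$ is uniformly continuous, the bracket is at most $1/2$ when $m$ is at least some $m_0$ and $\mathcal E$ is small.

Finitely many words have length less than $m_0$. For each of them, transversality and compactness show that $\mathrm{Id}-D\psi_w$ is invertible on $\{x\in K_w:|\psi_w(x)-x|\le\mathcal E\}$ once $\mathcal E$ is small. On this compact set the inequality holds with a uniform constant. ∎

**Corollary 7.** *For uniformly hyperbolic systems, and in particular for contracting branches, the Main Theorem holds under Axioms 1, 2, 3 alone.*

**Beyond hypothesis (H)**

Words of small total weight may be exempted from (H). Suppose that (H) is assumed only outside sets $W_m\subset\Omega^m$ with
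$$
\sum_{w\in W_m}\sup_{V_w}|g_w|\le\Gamma_m\widetilde R^{m/n}.
$$
By injectivity and change of variables, any word contributes at most $C\sup_{V_w}|g_w|$ to $|t_m(\epsilon)|$, for $0\le\epsilon\le\mathcal E$. So Lemma 3 and (3.6) hold with an extra term $\Gamma_m\widetilde R^{m/n}$. For fixed $m$, transversality still gives $t_m(\epsilon)\to t_m(0)$. The rest of the proof is unchanged, and gives the conclusion in the disc $|z|<\widetilde R^{-1/n}$ of [BB].

Axiom 3 by itself does not imply (H). On the unit disc of $\mathbb C=\mathbb R^2$, take $\psi_1(x)=2x$ and $\psi_2(x)=e^{2\pi i\sqrt2}x/2$, with weights bounded by $1/2$ and nonzero at $0$. A word of length $m$ acts as multiplication by some $\lambda$ with $\max(1,|\lambda|)\le Cm\,|1-\lambda|$, so Axiom 3 holds with $\Gamma_m=Cm^2$. But for $w=1^a2^a$ and $x=0$, a unit tangent vector grows to length $2^a$ and returns to length $1$, which forces $\Lambda_{2a}\ge2^{a-1}$. Systems in which such words carry large weight are not covered by our proof.

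## References

[AB] M. F. Atiyah and R. Bott, *A Lefschetz fixed point formula for elliptic complexes I*, Ann. of Math. 86 (1967), 374–407.

[Bai] M. Baillif, *Kneading operators, sharp determinants, and weighted Lefschetz zeta functions in higher dimensions*, Duke Math. J. 124 (2004), 145–175.

[BB] M. Baillif and V. Baladi, *Kneading determinants and spectra of transfer operators in higher dimensions, the isotropic case*, Ergodic Theory Dynam. Systems 25 (2005); arXiv:math/0211343. We follow the June 2004 version.

[BaRu] V. Baladi and D. Ruelle, *Sharp determinants*, Invent. Math. 123 (1996), 553–574.

[BT] V. Baladi and M. Tsujii, *Dynamical determinants and spectrum for hyperbolic diffeomorphisms*, arXiv:math/0606434.

[Li] C. Liverani, *Fredholm determinants, Anosov maps and Ruelle resonances*, Discrete Contin. Dyn. Syst. 13 (2005); arXiv:math/0505049.

[LT] C. Liverani and M. Tsujii, *Zeta functions and dynamical systems*, Nonlinearity 19 (2006); arXiv:math/0606433.

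[MT] J. Milnor and W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. 1342, Springer, 1988.

[NS] Y. Nakano and S. Suzuki, *Random zeta functions under a spectral gap*, arXiv:2611.40411.

[Ru] D. Ruelle, *An extension of the theory of Fredholm determinants*, Publ. Math. IHÉS 72 (1990), 175–193.
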